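\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newfont{\cyr}{wncyr10 scaled 1100}
\newcommand{\Sha}{\mbox{\cyr{X}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fP}{\mathfrak P}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
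\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Kum}{Kum}

\begin{document}

\title[Shafarevich--Tate groups in congruence classes]{On Shafarevich--Tate groups and analytic ranks\\in congruence classes of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $2$, level $N$, trivial character and analytic rank $r\leq1$. Pati, Ponsinet and Vigni proved, for square-free $N$ and almost all $p$, that the algebraic rank of $f$ and the finiteness of its $p$-primary Shafarevich--Tate group propagate along a Coleman family. We replace the family by the set of all newforms of level $Np^s$ and trivial character with the root number of $f$, whatever their weight, slope or local type at $p$. If $f$ has no complex multiplication and $p$ is any prime not dividing $N$, we show that the algebraic rank and the isomorphism class of the Shafarevich--Tate group are constant on a $p$-adic neighbourhood of $f$ in this set. So is the analytic rank if $r=0$. For almost all non-ordinary $p$, the neighbourhood is the whole congruence class of $f$ and all these Shafarevich--Tate groups vanish.
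\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to describe the algebraic ranks, analytic ranks and Shafarevich--Tate groups of the modular forms that are $p$-adically close to a given form of weight $2$. This question was studied along Hida families by Vigni (\cite{Vig}) and along Coleman families by Pati, Ponsinet and Vigni (\cite{PPV}). Here no family is fixed.

Let $f$ be a newform of weight $2$, arbitrary level $N$ and trivial character. Let $p\nmid N$ be a prime and let $\fP$ be a prime of $\bar\Q$ above $p$. Write $\mathscr F$ for the set of all newforms of even weight, trivial character and level $Np^s$ for some $s\geq0$. If $g\in\mathscr F$ has weight $k$, let $V_g$ be the self-dual twist of its $\fP$-adic Galois representation. The trace of an arithmetic Frobenius at $\ell\nmid Np$ on $V_g$ is $\lambda_g(T_\ell):=\ell^{1-k/2}a_\ell(g)$. We set
\[ d(f,g):=\sup_{\ell\nmid Np}\bigl|\lambda_g(T_\ell)-a_\ell(f)\bigr|_\fP \]
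and call $g$ \emph{congruent} to $f$ if $d(f,g)<1$. The invariants of $g$ that concern us are
\begin{itemize}
\item its root number $\varepsilon(g)$ and its analytic rank $r_\an(g)$;
\item its algebraic rank $r_\alg(g)$, the rank of the image of the $\fP$-adic Abel--Jacobi map over $\Q$;
\item the Shafarevich--Tate group $\Sha(T_g)$ of a Galois-stable lattice $T_g\subset V_g$, which is the quotient of the Selmer group by the classes of algebraic cycles (\S\ref{invariants}).
\end{itemize}

In \cite{PPV} the level $N$ is square-free, $p$ avoids a finite set, and $f$ is non-ordinary at $p$, the ordinary case being that of \cite{Vig}. The form $g$ runs over the specializations of weight $k\equiv2\pmod{2(p-1)}$ of a Coleman family through $f$. If $r_\an(f)=r\leq1$, then \cite[Theorem A]{PPV} shows that $r_\alg(g)=r$ and that $\Sha(T_g)$ is finite. (That theorem is phrased with an algebraic hypothesis on $f$, which is reduced there to $r_\an(f)\leq1$ by converse theorems.) Moreover, \cite[Theorem B]{PPV} gives $r_\an(g)=r$ if certain height pairings are non-degenerate. An appendix removes this condition when $r=0$, at the cost of finitely many exceptions.

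Our first result allows every $p\nmid N$, including $p=2$ and Eisenstein primes, and it determines $\Sha(T_g)$. Below, $\cO\subset\cO_g$ are the rings of coefficients of $V_f$ and $V_g$.

\begin{theoremA}
Suppose that $r_\an(f)=r\in\{0,1\}$. Let $p\nmid N$ be any prime; if $f$ is ordinary at $\fP$, assume that $f$ has no complex multiplication. Fix a Galois-stable lattice $T_f\subset V_f$. There is $\delta>0$ such that every $g\in\mathscr F$ with $d(f,g)<\delta$ and $\varepsilon(g)=\varepsilon(f)$ has the following properties:
\begin{enumerate}
\item $r_\alg(g)=r$;
\item $\Sha(T_g)\simeq\Sha(T_f)\otimes_\cO\cO_g$ for a Galois-stable lattice $T_g\subset V_g$; in particular, this group is finite;
\item $r_\an(g)=r$, provided that $r=0$ or that $g$ has weight $2$.
\end{enumerate}
\end{theoremA}

If the residual representation $\bar\rho$ of $f$ is absolutely irreducible, then the lattices are unique up to scaling. Our second result says that one can often take the largest possible radius.

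\begin{theoremB}
Suppose that $r_\an(f)=r\in\{0,1\}$. The following holds for all but finitely many $p$. Assume that $f$ is non-ordinary at $\fP$, or else that $a_p(f)^2\not\equiv1\pmod\fP$ and $\bar\rho|_{G_{\Q_p}}$ is indecomposable. Then every $g\in\mathscr F$ that is congruent to $f$ and has $\varepsilon(g)=\varepsilon(f)$ satisfies
\[ r_\alg(g)=r,\qquad\Sha(T_g)=0. \]
Furthermore, $r_\an(g)=r$ if $r=0$ or if $g$ has weight $2$.
\end{theoremB}

The forms considered in \cite{PPV} are congruent to $f$ and have the same root number. Thus Theorem B contains \cite[Theorem A]{PPV} and makes the rank $0$ case of \cite[Theorem B]{PPV} unconditional. In our theorems $g$ may have any slope, or be supercuspidal at $p$ and so belong to no Coleman family, and no $g$ is exceptional. For $r=0$ this verifies the prediction of Greenberg (\cite{Gr}) on analytic ranks for all the forms in question.

The condition on root numbers is forced by parity. Some primes must be left out of Theorem B, since there are congruent elliptic curves of the same conductor and of ranks $0$ and $2$ (\cite{CM}). The natural strengthening that we do not obtain is the equality $r_\an(g)=1$ in weight $k>2$. We prove that a Heegner cycle of $g$ is non-zero, but we cannot show that its archimedean height is non-zero.

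Let us compare with other work. Heegner cycles were interpolated over Coleman families in \cite{BL} and \cite{JLZ}. For Hida families, analytic ranks are studied further in \cite{Vig2}, and \cite{DLVZ} describes Shafarevich--Tate groups in terms of Kolyvagin systems. Converse theorems for Heegner cycles are proved in \cite{LPV} and \cite{DR} for forms of level prime to $p$; the former requires $p>k+1$. Congruences between $p$-adic logarithms of Heegner classes appear in \cite{KL} and \cite{Ng}. To transfer non-vanishing across a whole congruence class in that way one needs a logarithm to be a unit, and no such condition occurs here. In rank $0$, Kato's classes have been interpolated over deformation rings (\cite{CW}, \cite{Nak}), and \cite{FW} proves the cyclotomic main conjecture for arbitrary reduction at $p$. Under the residual hypotheses of those papers, our rank $0$ statements should also follow from them and \cite{BKNO}. The main novelty lies in rank $1$ and in the absence of residual hypotheses from Theorem A.

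The proof runs as follows. We consider the module $M$ of sequences of homology classes on the curves $X_0(Np^n)$ that are compatible with \emph{both} degeneracy maps. It specializes to every $V_g$ (Section \ref{tower-sec}), and it carries modular symbols and Heegner classes (Section \ref{classes-sec}). The key step is a multiplicity one theorem: $M$ is finitely generated over the Hecke algebra, and the part of it with the sign of $f$ has fibre $V_f$ at $f$ (Section \ref{mult-sec}). This replaces the big Galois representation of \cite{PPV} and gives Theorem A (Section \ref{A-sec}). For Theorem B we also need a Heegner point that is indivisible by $\fP$, over a field in which $p$ splits. We find it with modular forms of weight $3/2$ modulo $p$ (Section \ref{B-sec}).

Several ideas are borrowed. The use of modular symbols in completed cohomology goes back to Emerton and to Colmez--Wang (\cite{CW}). The specialization maps are moment maps, as in \cite{JLZ}. The filtration argument is in the style of Kiming--Olsson (\cite{KO}), and the comparison of isotropic lines is that of Mazur--Rubin and of \cite{BKNO}.

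\subsection{Notation and conventions}

We fix embeddings of $\bar\Q$ into $\mathbb C$ and $\bar\Q_p$, the latter inducing $\fP$. Let $E/\Q_p$ be a sufficiently large finite extension containing the coefficients of $f$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. For $g\in\mathscr F$, let $E_g$ be the field generated over $E$ by the coefficients of $g$, with integers $\cO_g$. We write $X^\vee$ for the continuous $\cO$-linear dual with values in $E/\cO$, and $\varepsilon_{\rm cyc}$ for the cyclotomic character. Local class field theory sends uniformizers to geometric Frobenius elements. Global cohomology is unramified outside $Np\infty$. Finally, $A_f$ is the abelian variety attached to $f$ and $a_p:=a_p(f)$.

\section{Modular forms and towers of modular curves} \label{tower-sec}

In this section we recall the invariants of $g$, then define $M$ and its specializations.

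\subsection{Algebraic ranks and Shafarevich--Tate groups} \label{invariants}

Let $g\in\mathscr F$ have weight $k=2j+2$ and level $Np^s$. Let $\mathscr H$ be the $p$-adic Tate module of the universal elliptic curve over the stack $Y_0(Np^s)$. The sheaf $\mathscr L:=\Sym^{2j}(\mathscr H)(-j)$ corresponds to the representation $\Sym^{2j}\otimes\det^{-j}$ of $\PGL_2$, and Hecke and Atkin--Lehner operators act on its cohomology through the adelic group. We realize $V_g$ as the largest quotient of $H^1\bigl(Y_0(Np^s)_{\bar\Q},\mathscr L(1)\bigr)\otimes E_g$ on which $T_\ell=\lambda_g(T_\ell)$ for all $\ell\nmid Np$. It is absolutely irreducible of dimension $2$, with determinant $\varepsilon_{\rm cyc}$. If $\eta_N$ and $\eta_p$ are the Atkin--Lehner eigenvalues of $g$ at $N$ and $p^s$, then
\begin{equation} \label{sign}
\varepsilon(g)=(-1)^{j+1}\eta_N\eta_p.
\end{equation}

For a number field $F$, let $\Lambda_g(F)\subset H^1(F,V_g)$ be the $E_g$-span of the Abel--Jacobi images of the homologically trivial cycles over $F$ on the Kuga--Sato variety. It lies in the Bloch--Kato group $H^1_f(F,V_g)$, by results of Nekov\'a\v r, Nizio\l\ and Saito (see \cite{Nek00}). By definition, $r_\alg(g)=\dim\Lambda_g(\Q)$.

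For a stable lattice $T_g$, put $W_g:=V_g/T_g$. The Selmer group $\Sel(T_g)\subset H^1(\Q,W_g)$ is cut out by the images of the groups $H^1_f(\Q_v,V_g)$, and $\Sha(T_g)$ is its quotient by the image of $\Lambda_g(\Q)$. If $T_f$ is the $\fP$-adic Tate module of $A_f$, then $\Sha(T_f)$ is the usual $\fP$-primary Shafarevich--Tate group. By the theorems of Gross--Zagier and Kolyvagin--Logach\"ev (\cite{GZ}, \cite{KoL}), if $r_\an(f)=r\leq1$, then
\begin{equation} \label{sel-f}
\Sel(T_f)\simeq(E/\cO)^r\oplus\Sha(T_f),\qquad\#\Sha(T_f)<\infty,
\end{equation}
and the full Shafarevich--Tate group of $A_f$ is finite.

\subsection{The module $M$} \label{module}

Set $G:=\PGL_2(\Q_p)$ and $G_0:=\PGL_2(\Z_p)$. Let $S\simeq\Q_p^\times$ be the diagonal torus, $S_0\simeq\Z_p^\times$ its maximal compact subgroup, and
\[ \gamma:=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad w:=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \]
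For an open subgroup $U\subset G_0$, let $Y_U\subset X_U$ be the open and the compact modular curve for $\PGL_2$ of level $U$ at $p$ and $\Gamma_0(N)$ away from $p$. Let $U_{a,b}$ consist of the matrices in $G_0$ whose upper right and lower left entries are divisible by $p^a$ and $p^b$, respectively. The corresponding curve $X_{a,b}$ is isomorphic to $X_0(Np^{a+b})$, and $\bigcap U_{a,b}=S_0$. Define
\[ \widetilde M:=\varprojlim_UH_1(X_U,\cO),\qquad M_0:=\varprojlim_{a,b}H_1(X_{a,b},\cO),\qquad M:=M_0^{\gamma=1}. \]
We view the homology groups as Tate modules of Jacobians, so $G_\Q$ acts on them. The group $G$ acts on $\widetilde M$, and $\cH:=\widetilde M^\vee$ is an admissible smooth representation (\cite{Em06}). The normalizer of $S$ acts on $M_0$.

Concretely, an element of $M$ is a sequence of classes $m_n\in H_1(X_0(Np^n),\cO)$ that is compatible with push-forward along both degeneracy maps. Writing $w_N$ for the Atkin--Lehner involution at $N$, we obtain an involution $\iota:=w_Nw$ of $M$.

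We shall use two properties of these towers. First, the ramification at every cusp becomes infinitely divisible by $p$, so
\[ \cH=\varinjlim_UH^1(Y_U,E/\cO),\qquad M_0^\vee=\varinjlim_{a,b}H^1(Y_{a,b},E/\cO). \]
Second, $\Gamma_0(Np^4)$ has no elliptic points of order $p$. Hence, for $U\subset U_{2,2}$, elliptic points do not affect cohomology with $p$-power torsion coefficients, and the Hochschild--Serre spectral sequence applies.

Let $\T$ be the inverse limit over $U$ of the $\cO$-algebras generated by the operators $T_\ell$, $\ell\nmid Np$, on $H_1(X_U,\cO)$. It is a finite product of complete noetherian local rings and carries a pseudorepresentation of $G_\Q$. Let $\p_f$ be the kernel of $\lambda_f:\T\to\cO$ and let $\m\supset\p_f$ be the maximal ideal.

By an \emph{Eisenstein operator} we mean $t=T_\ell-\ell-1$, where the prime $\ell\nmid Np$ is a square in $\Z_p^\times$. Deligne's bound gives $\lambda_g(t)\neq0$ for all $g\in\mathscr F$.

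\subsection{Specialization maps}

Let $g$ be as in \S\ref{invariants} and let $n\geq s$. The vector $e:=(XY)^j$ of $\Sym^{2j}\otimes\det^{-j}$ is fixed by $S$, so it defines a section $e_n$ of $\mathscr L/p^n$ over $Y_{n,n}$. Take the component of $m\in M_0$ in $H_1(X_{n,n},\cO)\subset H^1(Y_{n,n},\cO(1))$, multiply it by $e_n$ and apply the trace to $Y_0(Np^s)$. By the projection formula, the resulting classes are compatible as $n$ varies. Projecting their limit to $V_g$, we obtain a continuous $G_\Q$-equivariant map
\[ \phi_g:M_0\longrightarrow V_g. \]
The map $\phi_f$ is the natural projection through $H_1(X_0(N),\cO)$.

\begin{lemma} \label{equivariance}
On $M$ we have $\phi_g\circ T_\ell=\lambda_g(T_\ell)\phi_g$ and $\phi_g\circ\iota=-\varepsilon(g)\phi_g$.
\end{lemma}

\begin{proof}
The construction commutes with the operators away from $p$. The element $w\gamma^s$ normalizes $S_0$ and $U_{0,s}$, induces the Atkin--Lehner involution at $p^s$, and multiplies $e$ by $(-1)^j$. It acts on $M$ as $w$. So $\phi_g\circ\iota=(-1)^j\eta_N\eta_p\phi_g$, and we conclude by \eqref{sign}.
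\end{proof}

\section{Modular symbols and Heegner classes} \label{classes-sec}

We construct the two kinds of classes whose specializations control the ranks of $g$.

\subsection{Modular symbols}

Let $\chi$ be trivial, or a primitive quadratic character of conductor $D$ prime to $Np$ with $\chi(p)=1$. The relative cycles
\[ \xi_\chi:=\sum_{a\bmod D}\chi(a)\{a/D,\infty\} \]
on the curves $X_0(Np^n)$ are compatible with the degeneracy maps $z\mapsto z$ and $z\mapsto pz$. If $\chi\neq1$ they are closed, because the cusps $a/D$ with $(a,D)=1$ are all equivalent; thus $\xi_\chi\in M$. Any Eisenstein operator $t$ kills the cusps $0$ and $\infty$, so $t\xi_1\in M$.

\begin{proposition} \label{symbols}
Let $g\in\mathscr F$ have weight $k$.
\begin{enumerate}
\item $\phi_g(t\xi_1)\neq0$ if and only if $L(g,k/2)\neq0$.
\item $\phi_g(M)$ spans $V_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
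Poincar\'e duality identifies homology relative to the cusps with the cohomology of the open curve, so the definition of $\phi_g$ applies to $\xi_\chi$ for every $\chi$. On $X_{n,n}$ the cycle is $\sum\chi(a)\{p^na/D,\infty\}$. Modulo $p^n$ we may replace $e$ in the term of index $a$ by $\bigl((X-p^naY/D)Y\bigr)^j$. Since $\chi(p)=1$, the trace to level $Np^s$ is
\[ \sum_{b\bmod D}\chi(b)\{b/D,\infty\}\otimes\bigl((X-bY/D)Y\bigr)^j \]
modulo $p^n$, for every $n$. The pairing of this cycle with $g$ is
\[ \sum_b\chi(b)\int_{b/D}^{i\infty}g(z)(z-b/D)^j\,dz, \]
a non-zero multiple of $L(g\otimes\chi,k/2)$. The pairing with $\bar g$ is its complex conjugate. Hence $\phi_g(\xi_\chi)\neq0$ if and only if $L(g\otimes\chi,k/2)\neq0$, which proves (1).

If the primes dividing $Np$ split in the field of $\chi$ and $\chi(-1)=\varepsilon(g)$, then $g\otimes\chi$ has root number $+1$. By \cite[Theorem B]{FH}, infinitely many such $\chi$ have $L(g\otimes\chi,k/2)\neq0$. So $\phi_g(M)\neq0$, and (2) follows from the irreducibility of $V_g$.
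\end{proof}

It follows from part (2) and Lemma \ref{equivariance} that $\lambda_g$ extends to a continuous homomorphism $\T\to\cO_g$. It factors through $\T_\m$ if $g$ is congruent to $f$.

\subsection{Heegner classes} \label{heegner}

Let $K$ be an imaginary quadratic field in which $p=\fv\bar\fv$ splits. Let $x\in Y_0(N)(\bar K)$ be a point whose elliptic curve $\mathcal E$ has complex multiplication by an order of $K$ of conductor prime to $p$. Adding the subgroup $\mathcal E[\fv^n]$ gives a point of $Y_0(Np^n)$; let $Z_n$ be the sum of its conjugates over $K$. We write $\Kum(x)\in H^1(K,V_f)$ for the Kummer class of the image of $Z_0-\deg(Z_0)\infty$ in $A_f(K)$.

\begin{proposition} \label{heegner-prop}
Let $t=T_\ell-\ell-1$ be an Eisenstein operator with $\ell$ split in $K$. There is a class $y\in H^1(K,M)$ with the following properties:
\begin{enumerate}
\item $\phi_f(y)=\lambda_f(t)\Kum(x)$;
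\item for every $g\in\mathscr F$, the class $\phi_g(y)$ is a multiple of the Abel--Jacobi image of the Heegner cycle above $Z_s$. In particular, $\phi_g(y)\in\Lambda_g(K)$ and $\cores_{K/\Q}\phi_g(y)\in\Lambda_g(\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the theory of complex multiplication, division by $\mathcal E[\fv]$ permutes the conjugates of $x$. So both degeneracy maps send $Z_{n+1}$ to $Z_n$. They also preserve $\infty$. The Kummer classes of the divisors $Z_n-\deg(Z_n)\infty$ therefore define a $\gamma$-invariant class $y_0\in H^1(K,M_0)$.

Put $M':=(\gamma-1)M_0$. The class $(\gamma-1)y_0\in H^1(K,M')$ dies in $H^1(K,M_0)$, so it comes from $H^0(K,M_0/M')$. This last group is killed by $t$, because $T_\ell=\Frob_\ell+\ell\Frob_\ell^{-1}$ and $\Frob_\ell\in G_K$. The exact sequence $0\to M\to M_0\to M'\to0$ now shows that $ty_0$ comes from a class $y\in H^1(K,M)$. Part (1) is clear.

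On the open curve, the Kummer class of a divisor is its Gysin class. By the projection formula, $\phi_g(y_0)$ is a multiple of the Gysin class of $Z_s$ with coefficient $e$. At our point, $e$ spans the line $\bigl(T_\fv\mathcal E\otimes T_{\bar\fv}\mathcal E\bigr)^{j}(-j)$ in the stalk of $\mathscr L$. This is also the line spanned by the class of the CM cycle in $\mathcal E^{2j}$. The Gysin class with the latter coefficient is the Abel--Jacobi image of the Heegner cycle (\cite[Chapter II]{Nek95}), whence (2).
\end{proof}

\section{A multiplicity one theorem} \label{mult-sec}

From now on $f$ and $p$ are as in Theorem A, or satisfy Assumption \ref{good} below. We study the $\T_\m[G_\Q]$-module
\[ \cM:=M_\m\big/(\iota+\varepsilon(f))M_\m. \]

\subsection{Results from the $p$-adic Langlands correspondence}

\subsubsection{Two prime ideals}

The following conditions will be in force only when we work modulo $\m$.

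\begin{assumption} \label{good}
\begin{enumerate}
\item $p\geq7$, and $\bar\rho$ is absolutely irreducible of conductor $N$;
\item $H^1(X_0(N),\F)[\m]$ has dimension $2$;
\item $f$ is non-ordinary at $\fP$, or $a_p^2\not\equiv1\pmod\fP$ and $\bar\rho|_{G_{\Q_p}}$ is indecomposable.
\end{enumerate}
\end{assumption}

We treat two cases together. In the first, $f$ and $p$ are as in Theorem A and $(\q,\kappa,V):=(\p_f,E,V_f|_{G_{\Q_p}})$. In the second, Assumption \ref{good} holds and $(\q,\kappa,V):=(\m,\F,\bar\rho|_{G_{\Q_p}})$. In both cases $\kappa$ is the residue field of $\q$, and it does not have characteristic $2$.

If $f$ is non-ordinary, then $\bar\rho|_{G_{\Q_p}}$, and hence $V$, is absolutely irreducible. If $f$ is ordinary, then $V$ is an extension of an unramified character $\psi_1$ by $\psi_2=\varepsilon_{\rm cyc}\psi_1^{-1}$. Here $\psi_1^2\neq1$, by the Weil bound or by Assumption \ref{good}, so $\psi_1/\psi_2\notin\{1,\varepsilon_{\rm cyc}^{\pm1}\}$. The extension is not split: for $\q=\p_f$ this is Zhao's theorem on forms of weight $2$ without complex multiplication (\cite[Theorem 1]{Zhao}).

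Given an imaginary quadratic field $K$, there is an Eisenstein operator $t\notin\q$ whose prime $\ell$ splits in $K$. For $\q=\p_f$ this is clear. For $\q=\m$, part (3) of Assumption \ref{good} provides $\sigma\in G_{\Q_p}$ such that $\bar\rho(\sigma^2)$ does not have the eigenvalue $1$. It suffices to choose $\Frob_\ell$ close to $\sigma^2$.

\subsubsection{Blocks}

For an $\cO$-module $A$, let $I_A:=\cInd_{G_0}^GA$ be the module of finitely supported $A$-valued functions on the vertices of the Bruhat--Tits tree, with its adjacency operator $T_p$. For a character $\psi$ of $\Q_p^\times$, let $\Pi(\psi)$ be the continuous unnormalized induction of $\psi\otimes\psi^{-1}$ from the upper triangular Borel subgroup.

Let $R$ be the universal pseudodeformation ring of $\bar\rho|_{G_{\Q_p}}$ with determinant $\varepsilon_{\rm cyc}$, and let $\mathfrak B$ be the corresponding block of locally finite smooth representations of $G$. The irreducible objects of $\mathfrak B$ are constituents of principal series if $f$ is ordinary. Otherwise the only one is $I_\F/T_p$, which is irreducible by \cite{Br}. We collect the known results that we need.

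\begin{theorem}[Pan, Pa\v sk\=unas, Pa\v sk\=unas--Tung, Wiles] \label{langlands}
\begin{enumerate}
\item The representation $\cH_\m$ lies in $\mathfrak B$. The action of $R$ on it through the centre of $\mathfrak B$ agrees with the action through $R\to\T_\m$.
\item The block $\mathfrak B$ is anti-equivalent to the category of pseudocompact modules over a finite $R$-algebra. In particular, an admissible object killed by the maximal ideal of $R$ has finite length.
\item Consider the admissible representations over $\kappa$ in $\mathfrak B$ (unitary Banach if $\kappa=E$, smooth if $\kappa=\F$) that are killed by the preimage of $\q$ in $R$. Their category is anti-equivalent to that of finite-dimensional modules over a Cayley--Hamilton $\kappa$-algebra $C$ with the pseudocharacter of $V$. It has one irreducible object if $V$ is irreducible, and otherwise the two irreducible objects $\Pi(\psi_1)$ and $\Pi(\psi_2)$.
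\item If $\Pi(\psi_i)$ embeds into the $\q$-eigenspace of completed cohomology with coefficients in $\kappa$, then $\psi_i$ is a quotient of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite[\S6.3]{Pan} and \cite{PT}. Parts (2) and (3) are contained in \cite[Theorems 1.3, 1.4 and \S6]{PT}; for $p\geq5$ they go back to \cite{Pas}. In (4), the adjunction formula for ordinary parts (\cite{Em10}) turns the embedding into a point of the nearly ordinary Hecke algebra. The assertion is then the description of the Galois representation over that algebra at $p$ (\cite[Theorem 2]{Wil}; \emph{cf.} \cite{BE}).
\end{proof}

In the ordinary case, set $\Pi_i:=\Pi(\psi_i)$. In the non-ordinary case, let $\Pi_1$ be the unique irreducible object in (3). It is $I_\F/T_p$ if $\kappa=\F$. If $\kappa=E$, it is the completion of $I_\cO/(T_p-a_p)$ with $p$ inverted. Indeed, this completion is admissible and irreducible because its reduction is, and the cohomology class of $f$ embeds it into the $\p_f$-eigenspace. In every case $\Pi_1$ has a non-zero vector fixed by $G_0$.

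\subsection{Cohomology of the diagonal torus}

Since $S=S_0\times\gamma^\Z$, a smooth representation $\pi$ of $G$ gives exact sequences
\begin{equation} \label{gamma}
0\longrightarrow H^{i-1}(S_0,\pi)_\gamma\longrightarrow H^i(S,\pi)\longrightarrow H^i(S_0,\pi)^\gamma\longrightarrow0.
\end{equation}
We let $w$ act on $H^i(S,\pi)$ by \emph{minus} its natural action. As $w$ inverts $\gamma$, this induces the natural action on the left-hand term of \eqref{gamma}.

\begin{lemma} \label{torus}
Let $A$ be $\F$ or $E/\cO$.
\begin{enumerate}
\item Let $a\in\cO$ and $\pi=I_A/(T_p-a)$. Then $H^0(S,\pi)=0$. There is an exact sequence $0\to A\to H^1(S,\pi)\to B$ in which $w$ acts as $1$ on $A$ and as $-1$ on $B$. If $A=\F$ and $a=0$, then $H^1(S,\pi)$ is finite.
\item Let $\pi$ be the principal series with values in $A$ induced from $\psi\otimes\psi^{-1}$. If $A=\F$, then all the groups $H^i(S,\pi)$ are finite. If $\psi\neq1$, then $H^0(S,\pi)=0$ and $H^1(S,\pi)=A$, with $w$ acting as $\psi(-1)$; for $A=E/\cO$ this holds up to finite groups.
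\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orbits of $S$ on the vertices are indexed by the distance $d\geq0$ from the standard apartment. The stabilizers are $S_0$ and $S_d=1+p^d\Z_p$ for $d\geq1$. By \eqref{gamma} and Shapiro's lemma,
\[ H^i(S,I_A)=\bigoplus_{d\geq0}H^{i-1}(S_d,A). \]
The operator $T_p$ maps the summand of index $d$ to that of index $d+1$ by restriction and to that of index $d-1$ by corestriction. It also maps the summand of index $0$ to itself by multiplication by $2$. The element $w$ preserves each summand and inverts $S_d$.

For $i=1$ the restriction maps are bijective. Hence $T_p-a$ is injective on $H^1(S,I_A)$, with cokernel $A$, and $w$ acts trivially. For $i=2$ we get $B:=\bigoplus_d\Hom(S_d,A)$, on which $w=-1$. Finally, $H^0(S,I_A)=0$, and $T_p-a$ is injective on $I_A$. The long exact sequence gives the first two assertions, and shows that the image of $H^1(S,\pi)$ in $B$ is $\ker(T_p-a)$.

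If $A=\F$ and $d\geq2$, then restriction from $S_d$ to $S_{d+1}$ is zero on $\Hom(S_d,\F)$, while corestriction in the opposite direction is bijective. Looking at the top component, we see that $\ker T_p$ lies in the finite group $\bigoplus_{d\leq3}\Hom(S_d,\F)$.

(2) The torus has one open orbit and two fixed points on $\mathbb P^1(\Q_p)$. So $\pi$ is an extension of $A(\psi)\oplus A(\psi^{-1})$ by $C_c^\infty(S,A)$. The cohomology of $C_c^\infty(S,A)$ is $A$, placed in degree $1$. Represent the open orbit by $u=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The identity $uw=\left(\begin{smallmatrix}-1&1\\0&1\end{smallmatrix}\right)u$ shows that $w$ acts on this copy of $A$ as $\psi(-1)$. The cohomology of $\F(\psi^{\pm1})$ is finite. If $\psi\neq1$, then the cohomology of $A(\psi^{\pm1})$ is zero for $A=\F$ and finite for $A=E/\cO$.
\end{proof}

\subsection{The fibres of $\cM$}

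We can now prove the key result.

\begin{theorem} \label{mult-one}
The $\T_\m$-module $\cM$ is finitely generated, and $\dim_\kappa\cM\otimes_{\T_\m}\kappa\leq2$.
\end{theorem}

\begin{proof}
Let $\mathscr C$ be the category of subquotients of finite direct sums of copies of $\widetilde M_\m$, by closed submodules stable under $G$ and $\T$. For $X\in\mathscr C$, set $h_i(X):=H^i(S,X^\vee)^\vee$. This is a homological functor to compact $\T_\m$-modules, and $h_0$ is right exact.

\emph{Step 1: $h_0(X)$ and $h_1(X)$ are finitely generated.} Fix generators of $\m$ and argue by induction on the number of those that do not kill $X$. If $\m X=0$, then $X^\vee$ has finite length by parts (1) and (2) of Theorem \ref{langlands}. Its constituents are characters, principal series, quotients of principal series by characters, or $I_\F/T_p$. So $h_0(X)$ and $h_1(X)$ are finite by Lemma \ref{torus}.

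Otherwise, let $z$ be a generator with $zX\neq0$. Multiplication by $z$ factors as
\[ h_i(X)\longrightarrow h_i(zX)\longrightarrow h_i(X). \]
The cokernels of the two maps embed into $h_{i-1}(X[z])$ and $h_i(X/zX)$, which are finitely generated by induction. So $h_i(X)/z$ is finitely generated, and the topological Nakayama lemma concludes the step.

\emph{Step 2: base change to $\kappa$.} For $X\in\mathscr C$, the representation $\Pi_X:=\Hom^{\rm cont}_\cO(X/\q X,\kappa)$ belongs to the category in part (3) of Theorem \ref{langlands}. The space $h_i(X/\q X)\otimes\kappa$ depends only on $\Pi_X$, and we denote it by $h_i(\Pi_X)$. Note that $\psi_1(-1)=1$ and $\psi_2(-1)=-1$. Lemma \ref{torus} therefore gives
\begin{equation} \label{constituents}
h_0(\Pi_i)=0,\qquad\dim h_1(\Pi_1)^{w=1}=1,\qquad h_1(\Pi_2)^{w=1}=0.
\end{equation}
It follows that $h_0(X)\otimes\kappa=h_0(\Pi_X)=0$. By Step 1 and Nakayama's lemma, $h_0(X)_\q=0$ for all $X\in\mathscr C$. Consequently $X\mapsto h_1(X)_\q$ is right exact, and
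\[ h_1(\widetilde M_\m)\otimes\kappa=h_1(\Pi), \]
where $\Pi$ is the $\q$-eigenspace of completed cohomology with coefficients in $\kappa$.

\emph{Step 3: the representation $\Pi$.} By the Hochschild--Serre spectral sequence, $\Pi^{G_0}$ is the $\q$-eigenspace of $H^1(X_0(N),\kappa)$. Indeed, the contributions of $H^0$ and of the cusps are Eisenstein, whereas $\q$ is not. This space has dimension $2$, and $w_N$ acts on it as $-\varepsilon(f)$.

In the ordinary case $V$ is not split, so $\Pi_2$ does not embed into $\Pi$ by part (4) of Theorem \ref{langlands}. In all cases, then, the socle of $\Pi$ is $\Pi_1^{\oplus c}$, and $c\leq2$ because $\Pi_1^{G_0}\neq0$. Every non-zero subrepresentation of $\Pi$ meets $\Pi^{G_0}$, so $w_N$ acts as $-\varepsilon(f)$ on all of $\Pi$.

Let $e_1\in C$ be a primitive idempotent corresponding to $\Pi_1$. The pseudocharacter of $V$ is multiplicity free, so $e_1Ce_1=\kappa$ (\cite[Theorem 1.4.4]{BC}). The $C$-module attached to $\Pi$ is a quotient of $c$ copies of the projective module defined by $e_1$. Hence $\Pi_1$ occurs at most $c$ times in a composition series of $\Pi$. By \eqref{constituents}, the space
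\[ h_1(\Pi)^{\iota=-\varepsilon(f)}=h_1(\Pi)^{w=1} \]
has dimension at most $2$.

\emph{Step 4: descent to $M$.} Put $\cH^0:=\varinjlim_UH^0(Y_U,E/\cO)$. This is the module of functions on the finite set $\Z_p^\times/(\Z_p^\times)^2$, so every Eisenstein operator kills it. Open curves have no cohomology in degrees $\geq2$. The Hochschild--Serre spectral sequence for $S_0$ thus gives
\[ 0\longrightarrow H^1(S_0,\cH^0)\longrightarrow M_0^\vee\longrightarrow\cH^{S_0}\longrightarrow H^2(S_0,\cH^0)\longrightarrow0 \]
and $H^1(S_0,\cH)\simeq H^3(S_0,\cH^0)$. Now $M^\vee=(M_0^\vee)_\gamma$. Using \eqref{gamma} and dualizing, we obtain a map $h_1(\widetilde M)\to M$ that commutes with $\T$ and $\iota$. Its kernel and cokernel are finitely generated over $\cO$ and are killed by a power of any Eisenstein operator. By Step 1, $M_\m$ is finitely generated. Choosing an Eisenstein operator outside $\q$, we see that the map is bijective after localization at $\q$. The bound now follows from Steps 2 and 3.
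\end{proof}

\section{Shafarevich--Tate groups near $f$} \label{A-sec}

In this section we prove Theorem A. Let $g\in\mathscr F$ be congruent to $f$, with $\varepsilon(g)=\varepsilon(f)$. By Lemma \ref{equivariance}, the restriction of $\phi_g$ to $M$ factors through
\[ \cM_g:=\cM\otimes_{\T_\m,\lambda_g}\cO_g. \]
By Proposition \ref{symbols}, this module has rank at least $2$. When we compare $f$ with $g$, we tacitly extend the scalars of the objects attached to $f$ to $\cO_g$. All constants below are chosen over $\cO$, so they do not depend on $g$.

\subsection{Congruent lattices}

We first show that the maps $\phi_g$ vary continuously once they are suitably scaled.

\begin{proposition} \label{lattices}
Rescale $\phi_f$ and $T_f$ suitably, so that $\phi_f(M)\subset T_f$. For every $n\geq1$ there is $\delta>0$ with the following property. If $d(f,g)<\delta$ and $\varepsilon(g)=\varepsilon(f)$, then there are a stable lattice $T_g\subset V_g$, a rescaling of $\phi_g$ with $\phi_g(M)\subset T_g$, and a $G_\Q$-isomorphism $T_g/p^n\simeq T_f/p^n$ under which $\phi_g$ and $\phi_f$ agree modulo $p^n$ on $M$.
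\end{proposition}

\begin{proof}
By Theorem \ref{mult-one}, $\cM_f$ has rank exactly $2$. Let $p^c$ kill its torsion. Suppose that $d(f,g)\leq|p|^{n'}$ with $n'>c$. Then $\lambda_g\equiv\lambda_f\pmod{p^{n'}}$ on $\T_\m$, so $\cM_g/p^{n'}=\cM_f/p^{n'}$.

Since $\cM_g$ has rank at least $2$, a comparison of elementary divisors shows that it has rank $2$ and that $p^c$ kills its torsion. So its torsion-free quotient $L_g$ is the lattice in $V_g$ spanned by $\phi_g(M)$. Dividing $\cM_g/p^{n'}=\cM_f/p^{n'}$ by its $p^c$-torsion gives
\[ L_g/p^{n'-c}\simeq L_f/p^{n'-c}, \]
compatibly with $G_\Q$ and with the maps from $M$.

Scale $T_f$ so that $p^aL_f\subset T_f\subset L_f$ for some $a\geq0$, and take $n'=n+a+c$. Let $T_g\subset L_g$ be the preimage of $T_f/p^{n+a}L_f$. Then $T_g/p^n\simeq T_f/p^n$. It remains to multiply $\phi_f$ and $\phi_g$ by $p^a$.
\end{proof}

\subsection{Selmer groups}

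The local condition at $p$ is not determined by a congruence of lattices. We shall locate it by means of a Heegner class.

\begin{lemma} \label{selmer}
Let $z_f\in H^1_f(\Q_p,T_f)$ be non-torsion and let $m\geq1$. There is $n\geq1$ with the following property. Suppose that $T_g/p^n\simeq T_f/p^n$, and that some $z_g\in H^1_f(\Q_p,T_g)$ has the same image as $z_f$ in $H^1(\Q_p,T_f/p^n)$. Then $z_g$ is non-torsion and $\Sel(T_g)[p^m]\simeq\Sel(T_f)[p^m]$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Galois group of $\Q$ unramified outside $Np\infty$, or the decomposition group at a place dividing $Np\infty$. Except at $\infty$, the group $H^0(\Gamma,W_f)$ is finite; let $p^a$, with $a\geq1$, kill all these finite groups. Choose $m'\geq m$ such that the image of $p^{-m'}z_f$ in $H^1(\Q_p,W_f)$ has annihilator contained in $(p^m)$. Put $n:=m'+a$.

Since $W_g[p^n]\simeq W_f[p^n]$ and $n>a$, the group $H^0(\Gamma,W_g)$ is also killed by $p^a$, except at $\infty$. At $\infty$, it is the sum of a divisible group and a group killed by $2$. So in every case, and for $W\in\{W_f,W_g\}$, a class in $H^1(\Gamma,W[p^{m'}])$ dies in $H^1(\Gamma,W)$ if and only if it dies in $H^1(\Gamma,W[p^n])$. Therefore
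\[ H^1(\Gamma,W)[p^{m'}]=\operatorname{im}\Bigl(H^1(\Gamma,W[p^{m'}])\to H^1(\Gamma,W[p^n])\Bigr). \]
This yields isomorphisms $H^1(\Gamma,W_g)[p^{m'}]\simeq H^1(\Gamma,W_f)[p^{m'}]$ that commute with localization.

At a finite place $v\neq p$ dividing $N$, we have $H^0(\Q_v,V_g)=0$, so $H^1(\Q_v,V_g)=0$ and the local condition is zero. It is also zero at $\infty$. At $p$ the space $H^1_f(\Q_p,V_g)$ is a line, so the local condition is divisible of corank $1$. It contains the image of $p^{-m'}z_g$, which corresponds to the image of $p^{-m'}z_f$ and hence has annihilator contained in $(p^m)$. Thus $z_g$ is non-torsion, and the $p^m$-torsion of the local condition lies in the module generated by that image. The same applies to $f$, so the local conditions match on $p^m$-torsion.
\end{proof}

\begin{lemma} \label{log}
Let $B$ be $A_f$ or a quadratic twist of $A_f$, and let $Q\in B(\Q)$ be non-torsion. The $\fP$-component of the local Kummer class of $Q$ at $p$ is non-torsion.
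\end{lemma}

\begin{proof}
Suppose not. Then the $p$-adic logarithm of $Q$ lies in the kernel of an eigendifferential of $B$, which is a hyperplane of $\operatorname{Lie}B$ defined over $\bar\Q$. By the $p$-adic analytic subgroup theorem (see \cite{FP}), a non-zero multiple of $Q$ lies in an algebraic subgroup of $B_{\bar\Q}$ whose Lie algebra is contained in this hyperplane. But $B$ is simple over $\Q$, so the multiples of any non-torsion rational point are Zariski dense in $B$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}

By \cite{BFH}, there is an imaginary quadratic field $K$ in which all primes dividing $2Np$ split and such that $L(f/K,s)$ has a simple zero at $s=1$. Let $x\in Y_0(N)$ be a Heegner point of conductor $1$. By \cite{GZ}, its trace to $A_f(K)$ is non-torsion. Up to a non-zero multiple, this trace lies in $A_f(\Q)$ if $r=1$, and it is a rational point of the twist of $A_f$ by $K$ if $r=0$.

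Let $y$ be the class from Proposition \ref{heegner-prop}. With $\phi_g$ scaled as in Proposition \ref{lattices}, define
\[ z_g:=\begin{cases}\loc_\fv\phi_g(y)&\text{if }r=0,\\ \loc_p\cores_{K/\Q}\phi_g(y)&\text{if }r=1.\end{cases} \]
Then $z_g\in H^1_f(\Q_p,T_g)$ by Proposition \ref{heegner-prop}, and $z_f$ is non-torsion by Lemma \ref{log}.

Choose $m$ with $p^{m-1}\Sha(T_f)=0$. Take $n$ as in Lemma \ref{selmer} and $\delta$ as in Proposition \ref{lattices}. If $d(f,g)<\delta$ and $\varepsilon(g)=\varepsilon(f)$, then $z_g$ is non-torsion and, by \eqref{sel-f},
\begin{equation} \label{sel-g}
\Sel(T_g)[p^m]\simeq(\cO_g/p^m)^r\oplus\bigl(\Sha(T_f)\otimes\cO_g\bigr).
\end{equation}
So $\Sel(T_g)$ has corank at most $r$. If $r=1$, then $\cores_{K/\Q}\phi_g(y)$ is a non-zero element of $\Lambda_g(\Q)$. In both cases the corank and $r_\alg(g)$ are equal to $r$, which proves (1).

It follows that $\Sel(T_g)\simeq(E_g/\cO_g)^r\oplus\Sha(T_g)$ with $\Sha(T_g)$ finite. By \eqref{sel-g}, we have $\Sha(T_g)[p^m]\simeq\Sha(T_f)\otimes\cO_g$. This group is killed by $p^{m-1}$, so it is the whole of $\Sha(T_g)$. This proves (2).

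If $r=0$, then $\phi_f(t\xi_1)\neq0$ by Proposition \ref{symbols}. Enlarging $n$, we may assume that it is non-zero modulo $p^n$. Then $\phi_g(t\xi_1)\neq0$, so $L(g,k/2)\neq0$. If $r=1$ and $g$ has weight $2$, then the divisor $Z_s$ gives a non-torsion point of $A_g(K)$. The Gross--Zagier formula in the form of \cite[Theorem 1.2]{YZZ} shows that $L'(g/K,1)\neq0$. Since $\varepsilon(g)=-1$, we get $r_\an(g)=1$. This proves (3).\hfill\qedsymbol

\section{Shafarevich--Tate groups in congruence classes} \label{B-sec}

In this section we prove Theorem B. We take $T_f$ to be the $\fP$-adic Tate module of $A_f$, and $\phi_f$ to be the natural map to it.

\subsection{Choice of $p$} \label{choice}

Parts (1) and (2) of Assumption \ref{good} hold for all but finitely many $p$. Irreducibility is \cite[Theorem 2.1]{Rib}. The conductor of $\bar\rho$ is $N$ as soon as $p$ is prime to the orders of the geometric component groups of $A_f$. For (2), note that finitely many operators $T_\ell$ cut out the $2$-dimensional eigenspace of $f$ in characteristic $0$, hence also modulo almost every prime.

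Part (3) of Assumption \ref{good} is the hypothesis of Theorem B. It implies that $a_p\not\equiv-1\pmod\fP$ and that $H^0(\Q_p,\bar\rho)=0$.

Discarding finitely many more primes, we may assume that $\Sha(T_f)=0$. If $r=0$, we may also assume that the class of $\{0,\infty\}$, which is non-zero in $H_1(A_f,\Q)$, lies in $T_f\smallsetminus\varpi T_f$. For $r=1$ we need a further argument, because the field $K$ has to depend on $p$.

\subsection{An indivisible Heegner point}

\begin{proposition} \label{indivisible}
Suppose that $r=1$. For all but finitely many $p$, if $a_p\not\equiv-1\pmod\fP$, then there are $K$ and $x$ as in \S\ref{heegner} such that $\cores_{K/\Q}\Kum(x)\notin\varpi H^1(\Q,T_f)$.
\end{proposition}

\begin{proof}
For $b\in\Z/2N\Z$ and $D<0$ with $D\equiv b^2\pmod{4N}$, let $P_{D,b}$ be the Heegner divisor of \cite{GKZ} on $X_0(N)$. It is a $\Z[1/6]$-combination of orbits under $G_K$, where $K=\Q(\sqrt D)$, of points with complex multiplication by orders of discriminant dividing $D$. Its conjugate over $\Q$ is $P_{D,-b}$.

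Fix a non-torsion point $Q\in A_f(\Q)$, which generates $A_f(\Q)\otimes\Q$ over the Hecke field. Write the image in this space of $P_{D,b}+P_{D,-b}$, made of degree $0$ by means of $\infty$, as $c(D,b)Q$. By the theorem of Gross--Kohnen--Zagier and Borcherds (\cite{GKZ}, \cite{Bor}; see \cite[Theorem 7.7]{BY}), each series
\[ h_b:=\sum_Dc(D,b)q^{|D|} \]
is a modular form of weight $3/2$ on $\Gamma_1(16N^2)$. For $p\nmid2N$ we have the Hecke relation
\begin{equation} \label{hecke}
c(Dp^2,bp)+\Bigl(\frac Dp\Bigr)c(D,b)+p\,c(D/p^2,b/p)=a_p\,c(D,b).
\end{equation}
By \cite{BFH} and \cite{GZ}, the $h_b$ are not all zero. So for almost all $p$ they are $\fP$-integral and not all zero modulo $\fP$, the group $H^1(\Q,T_f)$ is torsion-free, and the Kummer class of $Q$ is not divisible by $\varpi$. It is then enough to find $(D,b)$ with $\bigl(\frac Dp\bigr)=1$ and $c(D,b)\not\equiv0\pmod\fP$, for one of the orbits in $P_{D,b}$ will have the required property.

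Suppose that there is no such pair, and let $p\geq7$. We work with $q$-expansions modulo $\fP$ and use the operators $U\bigl(\sum c_nq^n\bigr)=\sum c_{pn}q^n$ and $V\bigl(\sum c_nq^n\bigr)=\sum c_nq^{pn}$. Relation \eqref{hecke} becomes
\begin{equation} \label{UV}
VUh_b=(a_p+1)h_b-U^2h_{bp}.
\end{equation}
Let $\mathscr M_k$ be the space of modular forms modulo $\fP$ of integral weight $k$ on $\Gamma_1(16N^2)$. The filtration of a non-zero form is the least weight in which its $q$-expansion occurs. We use the following standard facts (see, \emph{e.g.}, \cite[\S4]{Gross}): $\mathscr M_k\subset\mathscr M_{k+p-1}$; the operator $U$ preserves $\mathscr M_k$ for $k\geq2$; a non-zero form of weight $0<k<p-1$ has filtration $k$; and $V$ multiplies filtrations by $p$.

Let $\vartheta:=\sum_{n\in\Z}q^{n^2}$. Then $\vartheta^p=V\vartheta$, so $U(\vartheta^ph)=\vartheta\,Uh$ for every series $h$. For all $b$ we obtain, in succession,
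\[ \vartheta^ph_b,\ \vartheta\,Uh_b\in\mathscr M_{(p+3)/2},\qquad\vartheta^pUh_b,\ \vartheta\,U^2h_b\in\mathscr M_{p+1},\qquad\vartheta^pU^2h_b\in\mathscr M_{(3p+1)/2}. \]
Multiplying \eqref{UV} by $\vartheta^p$ shows that $V(\vartheta\,Uh_b)\in\mathscr M_{(3p+1)/2}$. If $Uh_b\neq0$, then this form has filtration $p(p+3)/2>(3p+1)/2$, which is impossible. So $Uh_b=0$ for all $b$, and \eqref{UV} gives $(a_p+1)h_b=0$ for all $b$. This contradicts $a_p\not\equiv-1\pmod\fP$.
\end{proof}

\subsection{Proof of Theorem B}

Let $p$ be as in \S\ref{choice} and, if $r=1$, as in Proposition \ref{indivisible}. Let $g$ be congruent to $f$, with $\varepsilon(g)=\varepsilon(f)$. We extend scalars to $\cO_g$ and write $\varpi$ for a uniformizer of this ring.

\subsubsection{Non-vanishing}

By Theorem \ref{mult-one} with $\q=\m$, the module $\cM$ is generated by two elements. Since $\cM_g$ has rank at least $2$, it is free of rank $2$, and $\phi_g$ identifies it with a lattice $T_g\subset V_g$. The same holds for $f$, and
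\[ \cM_g/\varpi=\cM_f/\varpi=:\bar T. \]
Choose an Eisenstein operator $t\notin\m$, with $\ell$ split in the field $K$ of Proposition \ref{indivisible} if $r=1$.

If $r=0$, then $\phi_f(t\xi_1)\notin\varpi T_f$. As $\cM_f\subset T_f$, the image of $t\xi_1$ in $\bar T$ is non-zero. Hence $\phi_g(t\xi_1)\neq0$, and so $L(g,k/2)\neq0$.

If $r=1$, let $y$ be the class attached to the point $x$ of Proposition \ref{indivisible}. In the same way, $\cores_{K/\Q}y$ has non-zero image in $H^1(\Q,\bar T)$. The group $H^1(\Q,T_g)$ is torsion-free because $\bar\rho$ is irreducible. Therefore $\cores_{K/\Q}\phi_g(y)$ is a non-zero element of $\Lambda_g(\Q)$, and $r_\alg(g)\geq1$. If $g$ has weight $2$, then $r_\an(g)=1$ by \cite[Theorem 1.2]{YZZ}, as before.

\subsubsection{Selmer groups modulo $\varpi$}

Since $\bar\rho$ is irreducible, $\Sel(T_g)[\varpi]$ is the subspace of $H^1(\Q,\bar T)$ cut out by the induced local conditions.

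Let $v\neq p$ be a finite place. The conductors of $V_g$ and $\bar\rho$ at $v$ agree, so the inertia invariants of $W_g$ are divisible. The local condition at $v$ is then the unramified one, for both $g$ and $f$.

At $p$ we have $H^0(\Q_p,\bar T)=0$. So $H^1(\Q_p,T_g)$ is free of rank $2$, and its reduction is the plane $H^1(\Q_p,\bar T)$, which carries the non-degenerate symmetric Tate pairing. The local conditions for $g$ and $f$ are isotropic lines $\mathcal L_g$ and $\mathcal L_f$ in this plane. We claim that they are equal.

By Poitou--Tate duality, the Selmer group of $\bar T$ with no condition at $p$ also has an isotropic line as its image in the plane. There are only two isotropic lines. If $\mathcal L_g\neq\mathcal L_f$, then the image is exactly one of these, and the dimensions of $\Sel(T_g)[\varpi]$ and $\Sel(T_f)[\varpi]$ differ by $1$. On the other hand, by the alternating pairing of \cite{Fl}, each dimension has the parity of the corank of the corresponding Selmer group. For odd $p$ and irreducible $\bar\rho$, this corank has the parity of the analytic rank, by Nekov\'a\v r's parity theorem (\cite[Theorem B]{Nek13}; see also \cite{BKNO}). Since $\varepsilon(g)=\varepsilon(f)$, the claim follows.

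Thus $\Sel(T_g)[\varpi]=\Sel(T_f)[\varpi]$, and this space has dimension $r$ because $\Sha(T_f)=0$. As $r_\alg(g)\geq r$, we conclude that $\Sel(T_g)\simeq(E_g/\cO_g)^r$, that $r_\alg(g)=r$ and that $\Sha(T_g)=0$.\hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem{Bor} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{Br} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\mathrm{GL}_2(\Q_p)$, I}, Compos. Math. \textbf{138} (2003), 165--188.

\bibitem{BE} C. Breuil and M. Emerton, \emph{Repr\'esentations $p$-adiques ordinaires de $\mathrm{GL}_2(\Q_p)$ et compatibilit\'e local-global}, Ast\'erisque \textbf{331} (2010), 255--315.

\bibitem{BY} J. Bruinier and T. Yang, \emph{Faltings heights of CM cycles and derivatives of $L$-functions}, Invent. Math. \textbf{177} (2009), 631--681.

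\bibitem{BFH} D. Bump, S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for $L$-functions of modular forms and their derivatives}, Invent. Math. \textbf{102} (1990), 543--618.

\bibitem{BKNO} A. Burungale, S. Kobayashi, K. Nakamura and K. Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.

\bibitem{BL} K. B\"uy\"ukboduk and A. Lei, \emph{Interpolation of generalized Heegner cycles in Coleman families}, J. Lond. Math. Soc. \textbf{104} (2021), 1682--1716.

\bibitem{CW} P. Colmez and S. Wang, \emph{Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson--Kato}, arXiv:2104.09200.

\bibitem{CM} J. Cremona and B. Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem{DR} E. Da Ronche, \emph{Kolyvagin's conjecture for modular forms at non-ordinary primes}, arXiv:2503.09955.

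\bibitem{DLVZ} E. Da Ronche, M. Longo, S. Vigni and F. Zerman, \emph{Variation of Shafarevich--Tate groups in Hida families}, arXiv:2610.22226.

\bibitem{Em06} M. Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006), 1--84.

\bibitem{Em10} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups, I}, Ast\'erisque \textbf{331} (2010), 355--402.

\bibitem{Fl} M. Flach, \emph{A generalisation of the Cassels--Tate pairing}, J. Reine Angew. Math. \textbf{412} (1990), 113--127.

\bibitem{FW} O. Fouquet and X. Wan, \emph{The Iwasawa Main Conjecture for universal families of modular motives}, arXiv:2107.13726.

\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. \textbf{142} (1995), 385--423.

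\bibitem{FP} C. Fuchs and D. H. Pham, \emph{The $p$-adic analytic subgroup theorem revisited}, $p$-Adic Numbers Ultrametric Anal. Appl. \textbf{7} (2015), 143--156.

\bibitem{Gr} R. Greenberg, \emph{Elliptic curves and $p$-adic deformations}, CRM Proc. Lecture Notes \textbf{4} (1994), 101--110.

\bibitem{Gross} B. Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. \textbf{61} (1990), 445--517.

\bibitem{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series, II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{JLZ} D. Jetchev, D. Loeffler and S. Zerbes, \emph{Heegner points in Coleman families}, Proc. Lond. Math. Soc. \textbf{122} (2021), 124--152.

\bibitem{KO} I. Kiming and J. Olsson, \emph{Congruences like Ramanujan's for powers of the partition function}, Arch. Math. \textbf{59} (1992), 348--360.

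\bibitem{KoL} V. Kolyvagin and D. Logach\"ev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990), 1229--1253.

\bibitem{KL} D. Kriz and C. Li, \emph{Goldfeld's conjecture and congruences between Heegner points}, Forum Math. Sigma \textbf{7} (2019), e15.

\bibitem{LPV} M. Longo, M. R. Pati and S. Vigni, \emph{Kolyvagin's conjecture for modular forms}, arXiv:2412.02303.

\bibitem{Nak} K. Nakamura, \emph{Zeta morphisms for rank two universal deformations}, Invent. Math. \textbf{234} (2023), 171--290.

\bibitem{Nek95} J. Nekov\'a\v r, \emph{On the $p$-adic height of Heegner cycles}, Math. Ann. \textbf{302} (1995), 609--686.

\bibitem{Nek00} J. Nekov\'a\v r, \emph{$p$-adic Abel--Jacobi maps and $p$-adic heights}, CRM Proc. Lecture Notes \textbf{24} (2000), 367--379.

\bibitem{Nek13} J. Nekov\'a\v r, \emph{Some consequences of a formula of Mazur and Rubin for arithmetic local constants}, Algebra Number Theory \textbf{7} (2013), 1101--1120.

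\bibitem{Ng} D.-N.-T. Nguyen, \emph{Congruent modular forms and anticyclotomic Iwasawa theory}, arXiv:2503.00247.

\bibitem{Pan} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022), e7.

\bibitem{Pas} V. Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES \textbf{118} (2013), 1--191.

\bibitem{PT} V. Pa\v sk\=unas and S.-N. Tung, \emph{Finiteness properties of the category of mod $p$ representations of $\mathrm{GL}_2(\Q_p)$}, Forum Math. Sigma \textbf{9} (2021), e80.

\bibitem{PPV} M. R. Pati, G. Ponsinet and S. Vigni, \emph{On Shafarevich--Tate groups and analytic ranks in families of modular forms, II. Coleman families}, arXiv preprint, December 2021.

\bibitem{Rib} K. Ribet, \emph{On $l$-adic representations attached to modular forms, II}, Glasgow Math. J. \textbf{27} (1985), 185--194.

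\bibitem{Vig} S. Vigni, \emph{On Shafarevich--Tate groups and analytic ranks in families of modular forms, I. Hida families}, arXiv:2001.04310.

\bibitem{Vig2} S. Vigni, \emph{Analytic rank one propagation in Hida families}, arXiv:2608.13145.

\bibitem{Wil} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

\bibitem{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. \textbf{184}, Princeton University Press, 2013.

\bibitem{Zhao} B. Zhao, \emph{Local indecomposability of Hilbert modular Galois representations}, Ann. Inst. Fourier \textbf{64} (2014), 1521--1560.

\end{thebibliography}

\end{document}
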